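\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\bu}{{\bm u}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title[Random diagonal forms beyond the variance barrier]{Correlations of random diagonal forms\\ beyond the variance barrier}
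\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the values at positive integers of almost all positive diagonal forms of degree $d\geq 2$ in $k\geq \max(d,\ell+2)$ variables have Poissonian $\ell$-correlation. This includes cases where the variance of the correlation function is unbounded. We obtain convergence in $L^1$ with a power saving, and for this statement the number of variables is optimal up to an additive constant depending on $d$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d,k\geq 2$. To a vector $\bm\alpha\in\R_{>0}^k$ we attach the diagonal form
$$q_{\bm\alpha}(\bm x)=\alpha_1x_1^d+\dots+\alpha_kx_k^d$$
and the volume $c(\bm\alpha)$ of $\{\bm x\in\R^k_{>0}: q_{\bm\alpha}(\bm x)\leq 1\}$. The multiset
$$\{\Lambda_1\leq\Lambda_2\leq\dots\}=\{c(\bm\alpha)q_{\bm\alpha}(\bm x)^{k/d}:\bm x\in\Z_{>0}^k\}$$
satisfies $\Lambda_N=N+O(N^{1-1/k})$, locally uniformly in $\bm\alpha$. For $d\leq k$ and almost all $\bm\alpha$ it is conjectured to behave locally like a Poisson process. Given $\ell\geq 2$ and a bounded box $I\subseteq\R^{\ell-1}$, put
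$$\cT_\ell(N;I;\bm\alpha)=\frac1N\#\big\{i_1,\dots,i_\ell\leq N\text{ distinct}:(\Lambda_{i_j}-\Lambda_{i_1})_{2\leq j\leq \ell}\in I\big\}.$$
The $\ell$-correlation is called \emph{Poissonian} if this tends to $\vol(I)$ as $N\to\infty$, for every $I$.

For $d=2$ the $\Lambda_i$ are the normalized Dirichlet eigenvalues of a $k$-dimensional box, and the conjecture is due to Berry and Tabor \cite{BT}. Most known results concern $\ell=2$. Sarnak \cite{Sa} treated almost all binary quadratic forms, and Bourgain \cite{Bo} almost all diagonal forms with $k=d\geq 3$ or $(d,k)=(2,3)$. Under explicit diophantine conditions the pair correlation was determined by Eskin, Margulis and Mozes \cite{EMM} for two-dimensional tori, and recently by Kim, Marklof and Welsh \cite{KMW} for three-dimensional boxes. As for higher correlations, VanderKam \cite{VdK} handled almost all quadratic forms in $k\geq2\ell$ variables, averaging over all $k(k+1)/2$ coefficients. An averaged triple correlation for binary forms is computed in \cite{ABR}.

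Higher correlations of diagonal forms, where only $k$ coefficients are available, were first studied by Blomer and Li \cite{BL}. Their main theorem gives a power saving for the variance of $\cT_\ell$, and hence Poissonian $\ell$-correlation almost everywhere. It requires $k\geq 2\ell(d+1)$ together with a second lower bound for $k$, which for fixed $d$ is quadratic in $\ell$. The matrix count behind that theorem was sharpened by Mohammadi, Ostafe and Shparlinski \cite{MOS}, who left open whether the theorem itself could be improved.

\medskip

We show that $\ell+2$ variables suffice.

\begin{theorem}\label{thm1}
Let $d,\ell\geq2$ and
\begin{equation}\label{cond}
k\geq \ell+2,\qquad k>d(1-1/\ell).
\end{equation}
Let $\mathcal D\subseteq\R_{>0}^k$ be a compact box and $I\subseteq\R^{\ell-1}$ a bounded box. There is $\delta>0$ such that
$$\int_{\mathcal D}\big|\cT_\ell(N;I;\bm\alpha)-\vol(I)\big|\,d\bm\alpha\ll N^{-\delta}.$$
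Moreover, the $\ell$-correlation is Poissonian for almost all $\bm\alpha$.
\end{theorem}

The second condition in \eqref{cond} is automatic in the setting $d\leq k$ of \cite{BL}. Thus for $k\geq\max(d,4)$ almost all forms have Poissonian correlations of every order up to $k-2$. By the Bonferroni inequalities, every limit point of the proportion of gaps $\Lambda_{i+1}-\Lambda_i$ exceeding $r$ then lies within $r^{k-3}/(k-3)!$ of $e^{-r}$.

With more variables we obtain convergence in stronger norms.

\begin{theorem}\label{thm2}
Let $d,\ell\geq 2$, $p\geq1$ and $s=p(\ell-1)+1$. Suppose that $k\geq\ell+2$, $k>s$ and $k>d(1-1/s)$. Then for $\mathcal D$ and $I$ as above there is $\delta>0$ such that
\begin{equation}\label{lp}
\int_{\mathcal D}\big|\cT_\ell(N;I;\bm\alpha)-\vol(I)\big|^p\,d\bm\alpha\ll N^{-\delta}.
\end{equation}
In particular, \eqref{lp} holds with $p=2$ whenever $k\geq\max(d,2\ell)$.
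\end{theorem}

These ranges are close to the truth. Part a) of the next result makes precise an observation recorded in the introduction of \cite{BL}.

\begin{theorem}\label{thm3}
{\rm a)} Let $k>d$. If $\mathcal D$ has non-empty interior and $I$ is a neighbourhood of $0$, then the integral in \eqref{lp} is $\gg N^{p(\ell-1)(1-d/k)-(k-1)}$ for large $N$.

{\rm b)} If $\ell\leq k\leq d(1-1/\ell)$, then the $\ell$-correlation is not Poissonian for any $\bm\alpha$.
\end{theorem}

By b), the second condition in \eqref{cond} is sharp. By a), if $k\geq d^2$, then \eqref{lp} forces $k>p(\ell-1)-d$. For example, let $d=2$ and $k\geq4$. Convergence in $L^1$ holds for $k\geq\ell+2$ and fails for $k\leq\ell-3$. Convergence in $L^2$ holds for $k\geq2\ell$ and fails for $k\leq2\ell-4$. For $\ell+2\leq k\leq2\ell-4$ the correlation function converges almost everywhere although its variance tends to infinity. We prove no convergence for $k\leq\ell+1$, and the full conjecture, which asks for all $\ell$ with $k$ fixed, remains open.

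\medskip

Let us describe the proof. Normalize $\alpha_k=1$. Each $\ell$-tuple of integer vectors contributes to $\cT_\ell$ on a thin neighbourhood of an affine subspace of dimension $k-\ell$ in the space of coefficients. Instead of squaring the sum of these contributions, we test it against an arbitrary bounded function. We then have to show that the high-frequency part of this function has a small average on most of the subspaces.

Induction on $\ell$ shows that the directions of the subspaces through a typical point are fairly spread out. The dimension obtained in this way is exactly the critical one in Falconer's estimate for exceptional projections \cite{Fa}, so that an $L^2$ argument just fails. A bilinear fourth moment estimate (Lemma \ref{bilinear}) gains a power, unless many subspaces line up in common hyperplanes. That alternative would produce many sets of $\ell+2$ vectors of $d$-th powers which are almost affinely dependent and give almost the same value. Lemma \ref{genpos} shows that such sets are rare. It is the only step that needs $d\geq2$.

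Several ideas are borrowed. The splitting into a narrow and a broad part is that of Bourgain and Guth \cite{BG}. The dichotomy between invariance and degeneracy was suggested by Kallenberg's work on stationary random measures on flats \cite{Ka}, and fourth moments play a similar role for Grassmann graphs in \cite{KMS}. Section \ref{sec2} uses cell decompositions in the spirit of \cite{SV} and the high-low method of Guth, Solomon and Wang \cite{GSW}. Lemma \ref{thin} is a discrete relative of the Beck-type theorems in \cite{BOZ}.

\medskip

\textbf{Notation.} The letters $C$ and $c$ denote large and small positive constants that depend only on $d,\ell,p$ and the dimension, and that may change from line to line. Implied constants may also depend on $\eps$ and on fixed boxes, balls and test functions. The parameter $N$ is real and large.

\section{The geometry of separated sets}\label{sec2}

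Let $n\geq2$. We write $v=(v',v'')\in\R^{n-1}\times\R$, and for $\beta\in\R^{n-1}$ we put
$$\pi_\beta(v)=\beta\cdot v'+v'',\qquad \Delta(v_1,\dots,v_j)=|(v_2'-v_1')\wedge\dots\wedge(v_j'-v_1')|,$$
with $\Delta(v_1)=1$. If $\beta$ is restricted to any ball of radius $B\geq1$, then
\begin{equation}\label{basic}
\meas\{\beta:|\pi_\beta(v_i-v_1)|\leq\sigma\text{ for }i\leq j\}\ll \frac{B^{n-1}\sigma^{j-1}}{\Delta(v_1,\dots,v_j)}.
\end{equation}
Our first lemma is a substitute for Minkowski's second theorem.

\begin{lemma}\label{frame}
Let $P\geq1$, $\eps>0$, and let $\cX\subseteq[0,1]^D$ be non-empty and $1/P$-separated. There are distinct $x_0,\dots,x_r\in\cX$, $0\leq r\leq D$, with
$$\Big|\bigwedge_{j=1}^r(x_j-x_0)\Big|\gg\prod_{j=1}^r|x_j-x_0|,\qquad \#\cX\cdot\prod_{j=1}^r|x_j-x_0|\ll P^\eps.$$
\end{lemma}

\textbf{Proof.} Fix a large integer $K=K(\eps)$ and put $\fq_0=[0,1]^D$. Divide $\fq_i$ into $K^D$ equal cubes, and let $\fq_{i+1}$ be one containing the most points of $\cX$. After $m\leq \log P/\log K+O(1)$ steps a single point $x_0$ is left. For $i<m$ let $r_i$ be the least dimension of an affine subspace through $x_0$ whose $K^{-i-1}$-neighbourhood contains $\cX\cap\fq_i$. This neighbourhood meets at most $CK^{r_i}$ of the subcubes, so
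$$\#\cX\leq C^mK^{\sum r_i}\ll P^\eps K^{\sum r_i}.$$
Let $r=\max r_i$, with $r=0$ if $m=0$. For $1\leq j\leq r$ let $i_j$ be the largest $i$ with $r_i\geq j$. Then $\sum_i r_i\leq\sum_j(i_j+1)$. We can choose successively $x_j\in\cX\cap\fq_{i_j}$ at distance at least $K^{-i_j-1}$ from the affine span of $x_0,\dots,x_{j-1}$. Since $|x_j-x_0|\leq\sqrt DK^{-i_j}$, both claims follow. \qed

\medskip

For the rest of this section $\cV\subseteq[0,1]^n$ is $1/P$-separated, $P\geq1$, and
$$X_\sigma(\beta,E)=\#\{v\in\cV:|\pi_\beta(v)-E|\leq\sigma\}.$$

\begin{lemma}\label{moment}
For $B\geq1$, $1\leq s\leq n$ and $P^{-n}\leq\sigma\leq1$ we have
$$\int_{|\beta|\leq B}\int_\R X_\sigma(\beta,E)^s\,dE\,d\beta\ll B^CP^\eps(\sigma P^n)^s.$$
\end{lemma}

\textbf{Proof.} By H\"older's inequality we may take $s=n$. By subdividing the slab we may take $\sigma=P^{-n}$, and clearly we may assume $P\geq4$. Two points $v,w\in\cV$ in the same slab then satisfy $|v'-w'|\gg|v-w|/B$.

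Call a tuple $(v_0,\dots,v_r)$ of distinct points a \emph{frame} if $v_0',\dots,v_r'$ satisfy the first inequality of Lemma \ref{frame}. Apply that lemma to the projections $v'$ of the points in the slab, delete $v_0$, and repeat. This yields distinct frames with $\prod_j|v_j'-v_0'|\ll (BP)^\eps/t$ for $t=X_\sigma,\dots,1$. Summing $t^{n-1}$, we find
$$X_\sigma^n\ll B^CP^\eps\sum_{\text{frames in the slab}}\ \prod_{j=1}^r|v_j-v_0|^{1-n}.$$
By \eqref{basic}, a given frame lies in the slab for a set of $(\beta,E)$ of measure $\ll B^C\sigma^{r+1}\prod_j|v_j-v_0|^{-1}$. It remains to note that $\#\cV\ll P^n$ and $\sum_{v\neq v_0}|v-v_0|^{-n}\ll P^n\log P$. \qed

\medskip

For a function $\varphi$ on $\R^D$ we write $\varphi_r(x)=r^D\varphi(rx)$. We fix a non-negative $\psi\in C_c^\infty(\R)$ of integral one that is positive on $[-1,1]$, and put
$$Y_R(\beta,E)=P^{-n}\sum_{v\in\cV}\psi_R(E-\pi_\beta(v)).$$

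\begin{lemma}\label{highlow}
For fixed $B$ and $1\leq R_0\leq R\leq P^n$ we have
$$\int_{|\beta|\leq B}\int_\R|Y_R-Y_{R_0}|^n\,dE\,d\beta\ll P^\eps\Big(\frac1{R_0}+\frac R{P^n}\Big).$$
\end{lemma}

\textbf{Proof.} Let $\mu_\beta=P^{-n}\sum_v\delta_{\pi_\beta(v)}$. Choose a Schwartz function $\varphi$ such that $\widehat\varphi$ equals one on $[-1,1]$ and is supported in $[-2,2]$, and put $\chi=\varphi_2-\varphi$. We claim that for $r\geq1$, with the norm taken over $|\beta|\leq B$ and $E\in\R$,
\begin{equation}\label{LP}
\|\mu_\beta*\chi_r\|_n\ll P^\eps\big(r^{-1/n}+(r/P^n)^{1/n}+r/P^n\big).
\end{equation}
The function $|\mu_\beta*\chi_r|$ is bounded by $rP^{-n}$ times a rapidly convergent combination of translates of $X_{1/r}$. For $r\geq P^n$ the claim therefore follows from Lemma \ref{moment} with $\sigma=P^{-n}$.

For $r<P^n$ let $L=\lfloor\min(r,(P^n/r)^{1/(n-1)})\rfloor$, so that $1\leq L\leq P$. Split $[0,1]^{n-1}$ into cubes $\fq$ of side $1/L$ with centres $z_\fq$. Choose a Schwartz function $w$ with $w\geq1$ for $|\beta|\leq B$ and with $\widehat w$ supported in the unit ball, and put
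$$F_\fq(\beta,E)=w(\beta)P^{-n}\sum_{v'\in\fq}\chi_r(E-\pi_\beta(v)).$$
The column $\fq\times[0,1]$ consists of $L$ cubes, and $O(1+|\beta|)$ of them meet a given slab $|\pi_\beta(v)-E|\leq 1/r$. We rescale each cube and apply Lemma \ref{moment} with $(P/L,L/r)$ in place of $(P,\sigma)$. The Jacobian $1/L$ compensates for the number of cubes, and we get $\|F_\fq\|_{L^n(\R^n)}\ll P^\eps L^{1-n}$.

The Fourier transform of $F_\fq$ is supported in
$$\{(\eta,\zeta): r\leq|\zeta|\leq4r,\ |\eta+\zeta z_\fq|\leq Cr/L\}.$$
These sets are linear images of one fixed set. Hence $F_\fq=F_\fq*\kappa_\fq$, where $\|\kappa_\fq\|_1\ll1$ and the supports of the $\widehat\kappa_\fq$ have bounded overlap. The map $(G_\fq)\mapsto\sum G_\fq*\kappa_\fq$ has norm $O(1)$ from $\ell^2L^2$ to $L^2$, and norm $O(L^{n-1})$ from $\ell^\infty L^\infty$ to $L^\infty$. Interpolation gives
$$\Big\|\sum_\fq F_\fq\Big\|_n\ll L^{(n-1)(1-2/n)}\Big(\sum_\fq\|F_\fq\|_n^n\Big)^{1/n}\ll P^\eps L^{-(n-1)/n},$$
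which proves \eqref{LP}.

Finally write $\mu_\beta=\mu_\beta*\varphi+\sum_{r=1,2,4,\dots}\mu_\beta*\chi_r$. Convolution with $\psi_R-\psi_{R_0}$ multiplies the norm of the first term, which is $O(1)$, by $O(1/R_0)$. It multiplies the norm of $\mu_\beta*\chi_r$ by $O(\min(r/R_0,1,R^2/r^2))$. Summing over $r$ completes the proof. \qed

\begin{lemma}\label{thin}
Let $1\leq j\leq n$ and $P^{-n}\leq\sigma\leq1$. For all but
$$O\Big(P^{nj+\eps}\Big(\frac1P+\frac1{\sigma P^n}\Big)\Big)$$
tuples $(v_1,\dots,v_j)\in\cV^j$, there are only $O(\sigma P^n)$ points of $\cV$ within distance $\sigma$ of the affine span of the tuple.
\end{lemma}

\textbf{Proof.} Put $R=1/(C_1\sigma)$ with a large constant $C_1$. If $R<P$, a comparison of volumes shows that there are no exceptions. Let $R\geq P$. The same comparison gives $Y_P\ll1$ for bounded $\beta$.

Suppose that more than $C_2\sigma P^n$ points lie within $\sigma$ of the span $F$ of a tuple. After one of $n$ permutations of the coordinates, $F$ has a normal vector $(\beta_0,1)$ with $\|\beta_0\|_\infty\leq1$. Consider the pairs $(\beta,E)$ such that $|\beta-\beta_0|\leq1$, $|E-\pi_\beta(v_1)|\leq\sigma$, and $|\pi_\beta(f)|\leq\sigma$ for all unit vectors $f$ parallel to $F$. They form a set of measure $\gg\sigma^j$. On this set every $v\in\cV$ within $\sigma$ of $F$ satisfies $|\pi_\beta(v)-E|\leq1/R$. Thus $Y_R\geq\max(1,2Y_P)$ there if $C_2$ is large. A given such pair $(\beta,E)$ arises from at most
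$$X_{1/R}^j\ll(\sigma P^nY_R)^j\ll(\sigma P^n)^j|Y_R-Y_P|^n$$
tuples. The result follows from Lemma \ref{highlow}. \qed

\section{The arithmetic of $d$-th powers}\label{sec3}

In this section and the next two, $k\geq4$ and $\cB\subseteq\R^{k-1}$ is a ball about the origin of arbitrary fixed radius at least one. Let $M=AN^{1/k}$ with a fixed $A\geq1$, and for $Q\geq2$ put
$$\cU=\big\{\big((x_1/M)^d,\dots,(x_k/M)^d\big):x_i\in\Z,\ 1\leq x_i\leq M\big\},\qquad \cU_Q=\cU\cap[1/Q,1]^k.$$
The set $\cU_Q$ is $1/(QM)$-separated. Let $\mm$ be the product of Lebesgue measure on $\R^{k-1}$ and $N^{-1}$ times counting measure on $\cU$. For $u\in\cU_Q$ we define the \emph{window}
$$\cW_H(\beta,u)=\{v\in\cU_Q:|\pi_\beta(v-u)|\leq H/N\}.$$
If $|E-\pi_\beta(u)|\leq H/N$, the window lies in the slab $|\pi_\beta(v)-E|\leq2H/N$. So Lemma \ref{moment} gives, for $1\leq H\leq N/2$,
\begin{equation}\label{window}
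\int_{\cB\times\cU_Q}(\#\cW_H)^{k-1}\,d\mm\leq\frac1{2H}\int_\cB\int_\R X_{2H/N}^k\,dE\,d\beta\ll N^\eps Q^CH^{k-1}.
\end{equation}
The next lemma also takes the small variables into account.

\begin{lemma}\label{full}
If $1\leq s\leq k$ and $k\geq d(1-1/s)$, then
$$\int_\cB\int_\R\#\{u\in\cU:|\pi_\beta(u)-E|\leq1/N\}^s\,dE\,d\beta\ll N^\eps.$$
\end{lemma}

\textbf{Proof.} We split $\cU$ into $O((\log N)^k)$ sets $\cU(\theta)$ given by $\theta_iM/2<x_i\leq\theta_iM$, where the $\theta_i\in[1/M,1]$ are powers of two. It suffices to show that the corresponding integral for $\cU(\theta)$ is
\begin{equation}\label{dyadic}
\ll N^\eps(\theta_1\cdots\theta_k)^{s-(s-1)\max(1,d/k)}
\end{equation}
for all $1\leq s\leq k$. The exponent is linear in $s$, so by H\"older's inequality we may assume that $s$ is an integer.

For a matrix $V\in\R^{(s-1)\times k}$ with singular values $\sigma_i$ put
$$G(V)=\prod_i(1+\sigma_i^2)^{-1/2}=\int_{\R^k}e^{-\pi|a|^2-\pi|Va|^2}da=\int_{\R^{s-1}}e^{-\pi|\xi|^2-\pi|V^\top\xi|^2}d\xi.$$
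Let $\Sigma(\theta)$ be the sum of $G(NU)$ over $u_1,\dots,u_s\in\cU(\theta)$, where $U$ has rows $u_j-u_1$. Expand the $s$-th power, and restrict the first integral for $G$ to $a=t(\beta,1)$ with $1\leq t\leq2$. This shows that the integral to be estimated is $\ll\Sigma(\theta)/N$. In the second integral for $G$, the term $e^{-\pi|V^\top\xi|^2}$ factors over the columns of $V$. Hence H\"older's inequality gives
$$\Sigma(\theta)\leq\prod_{i=1}^k\Sigma(\theta_i,\dots,\theta_i)^{1/k}.$$

Now let $\theta=(t,\dots,t)$. The set $\cV=t^{-d}\cU(\theta)\subseteq[0,1]^k$ is $1/P$-separated with $P=2^dtM$. Put $\sigma=N^{-1}t^{-\max(d,k)}\geq P^{-k}$ and $\tilde U=t^{-d}U$. Then
$$G(NU)\leq G(\tilde U/\sigma)\ll\vol\{|a|\leq1:|\tilde Ua|\leq\sigma\}.$$
Translation by a vector in the kernel of $\tilde U$ moves this set into $1\leq|a|\leq3$. Since $\cV$ is symmetric in the coordinates, we may assume after summation that the last coordinate of $a$ is the largest in modulus. Dividing by it and using Lemma \ref{moment}, we obtain
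$$\Sigma(t,\dots,t)\ll\frac1\sigma\int_{[-1,1]^{k-1}}\int_\R X_{2k\sigma}^s\,dE\,d\beta\ll P^{ks+\eps}\sigma^{s-1}$$
if $2k\sigma\leq1$. Otherwise the final bound is trivial. It is $\ll N^{1+\eps}t^{ks-(s-1)\max(d,k)}$, and \eqref{dyadic} follows. \qed

\medskip

Our only diophantine input is a version of Jarn\'ik's convexity argument \cite{Ja}.

\begin{lemma}\label{jarnik}
There is $\gamma=\gamma(d)>0$ with the following property. Let $j\geq3$ and let $\xi_1,\dots,\xi_j$ be real with $M^{-\gamma}\leq|\xi_i|\leq M^\gamma$. Then
$$|\xi_1x_1^d+\dots+\xi_jx_j^d|\leq M^{d-5/2}$$
has $O(M^{j-5/4})$ solutions in integers $M^{1-\gamma}\leq x_i\leq M$.
\end{lemma}

\textbf{Proof.} Two coefficients have the same sign, so we may assume $\xi_1,\xi_2>0$. Fix $x_3,\dots,x_j$. If there are any solutions, they satisfy $x_2=\phi(x_1)+O(M^{-3/2+O(\gamma)})$, where $\phi(x)=((b-\xi_1x^d)/\xi_2)^{1/d}$ and $b=M^{d+O(\gamma)}$. Between the smallest and the largest $x_1$ that occur we have
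$$-\phi''(x)=(d-1)b\,\xi_1\xi_2^{-2}x^{d-2}\phi(x)^{1-2d}=M^{-1+O(\gamma)}.$$
For small $\gamma$, the second divided difference of $x_2$ with respect to $x_1$ at any three solutions is therefore non-zero and less than $M^{-3/4}$ in modulus. It is a rational number whose denominator divides the product of the three differences of the $x_1$. So an interval of length $M^{1/4}$ contains at most two values of $x_1$, and there are $O(M^{3/4})$ pairs $(x_1,x_2)$. \qed

\medskip

We can now show that the points of a typical window are in general position.

\begin{lemma}\label{genpos}
Let $Q,H\geq2$ and $2\leq Z\leq N$. Consider the set of $(\beta,u)\in\cB\times\cU_Q$ such that $\cW_H(\beta,u)$ contains distinct points $v_1,\dots,v_j$, $j\leq k$, with $\Delta(v_1,\dots,v_j)<1/Z$. Its $\mm$-measure is $\ll N^\eps(QH)^CZ^{-c}$.
\end{lemma}

\textbf{Proof.} The set grows when $Z$ is replaced by a small power of itself, and the bound is trivial if $Q$ or $H$ exceeds $Z$. So we may assume $Q,H\leq Z\leq N^{c_0}$ with $c_0$ as small as we please. Put $Z_j=Z^{\kappa^{k-j}}$ with a small $\kappa>0$. For a pair $(\beta,u)$ in our set let $j\geq2$ be minimal such that the window contains distinct $v_1,\dots,v_j$ with $\Delta<1/Z_j$. Any $j-1$ of these points satisfy $\Delta\geq1/Y$, where $Y=Z_{j-1}=Z_j^\kappa$. We treat each $j$ separately.

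By \eqref{window} we may discard the pairs with $\#\cW_{2H}(\beta,u)>Y$, at the cost of $O(N^\eps(QH)^C/Y)$. Given $\beta$ and $v_1$, at most $Y$ choices of $u$ then remain.

Let $\sigma$ be the least power of two that is at least $1/N$ and at least the distance of $v_j'$ from the affine span of $v_1',\dots,v_{j-1}'$. Then $\sigma\leq\min(1,2Y/Z_j)$. We fix $\sigma$, losing a factor $\log N$, and put $\tau=\max(\sigma,M^{9/8-k})$. Apply Lemma \ref{thin} in dimension $k-1$ to the set $\{v':v\in\cU_Q\}$, with $j-1$ points and width $\tau$. It leaves $O(Q^CN^{j-1+\eps}M^{-1/8})$ exceptional tuples $(v_1,\dots,v_{j-1})$. By \eqref{basic}, each of them lies in a window for a set of $\beta$ of measure $\ll Y(H/N)^{j-2}$. Together they contribute $\ll N^\eps(QHY)^CM^{-1/8}$.

For the other tuples there are $O(Q^C\tau M^{(k-1)j})$ choices of $(v_1',\dots,v_j')$. Fix one. The barycentric coordinates of the point nearest to $v_j'$ in the span of the others give numbers $\xi_i\ll Y$ with
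$$\xi_j=1,\qquad\sum_i\xi_i=0,\qquad\Big|\sum_i\xi_iv_i'\Big|\leq\sigma.$$
As the $v_i$ lie in one window, we have $\sum\xi_i\pi_\beta(v_i)\ll YH/N$, and hence
\begin{equation}\label{last}
\sum_i\xi_iv_i''\ll YH\sigma.
\end{equation}
Let $\vartheta M^j$ be an upper bound for the number of solutions $(v_1'',\dots,v_j'')$. Each resulting tuple lies in a window for a set of $\beta$ of measure $\ll Y(H/N)^{j-1}/\sigma$. This follows from \eqref{basic}, applied to the first $j-1$ points if $\sigma<2/N$ and to all $j$ points otherwise. The total contribution is therefore
\begin{equation}\label{contr}
\ll(QHY)^C\,\tau\vartheta/\sigma.
\end{equation}

If $\sigma=\tau$, we solve \eqref{last} for $v_j''$ and find $\vartheta\ll QHY\sigma+1/M$.

Suppose that $\sigma<\tau=M^{9/8-k}\leq M^{-23/8}$. Then $j\geq3$, since for $j=2$ the separation of $\cU_Q$ would force first $v_1'=v_2'$ and then $v_1''=v_2''$. For $i<j$, the point $v_j'$ lies within $O(\sigma+|\xi_i|)$ of the affine span of the $v_t'$ with $t\neq i,j$. The tuple without $v_i$ has $\Delta\geq1/Y$, and we conclude that $|\xi_i|\gg1/Y$. Thus Lemma \ref{jarnik} applies to \eqref{last} and gives $\vartheta\ll M^{-5/4}$. Hence $\tau\vartheta/\sigma\ll M^{-1/8}$.

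In both cases \eqref{contr} is $\ll(QHY)^C(\sigma+M^{-1/8})$. Altogether the measure is $\ll N^\eps(QH)^C(1/Y+Y^C/Z_j)$ with $C$ independent of $\kappa$, and we choose $\kappa=1/(C+1)$. \qed

\section{Reduction of the problem}\label{sec4}

We call a tuple $\bu=(u_1,\dots,u_\ell)$ of points in $[0,1]^k$ \emph{$Q$-regular} if all coordinates are at least $1/Q$ and $\Delta(\bu)\geq1/Q$. A product $\fC=\fc_1\times\dots\times\fc_\ell$ of boxes in $[0,1]^k$ is $Q$-regular if all its elements are. A \emph{$Q$-weight} is a real $C^1$ function $W$ supported in $[-Q,Q]^{\ell-1}$ with $|W|,|\nabla W|\leq Q$. We put
$$h(\beta,\bu)=\big(N\pi_\beta(u_j-u_1)\big)_{2\leq j\leq\ell},\qquad S(\beta;\fC,W)=\frac1N\sum_{\bu\in\cU^\ell\cap\fC}W(h(\beta,\bu)).$$
The continuous analogue of $N^{-1}\sum_{u\in\cU}\delta_u$ is the measure $\lambda$ on $[0,1]^k$ with density $A^kd^{-k}(t_1\cdots t_k)^{1/d-1}$ at the point $t$. Let $\rho_\fc(\beta,\cdot)$ be the density of the image of $\lambda|_\fc$ under $\pi_\beta$, and define
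$$\fJ(\beta;\fC)=\int_\R\prod_{j=1}^\ell\rho_{\fc_j}(\beta,E)\,dE.$$

\begin{prop}\label{main}
Let $d\geq2$, $k\geq 4$ and $1\leq\ell\leq k-2$. For every $Q\geq2$, every $Q$-regular product $\fC$ and every $Q$-weight $W$ we have
$$\int_\cB\big|S(\beta;\fC,W)-\widehat W(0)\fJ(\beta;\fC)\big|\,d\beta\ll Q^CN^{-c}.$$
\end{prop}

We postpone the proof to Section \ref{sec5}.

\medskip

\textbf{Proof of Theorems \ref{thm1} and \ref{thm2}.} The hypotheses of Theorem \ref{thm1} are those of Theorem \ref{thm2} with $p=1$. The $\Lambda_i$ do not change when $\bm\alpha$ is rescaled, so we take $\bm\alpha=(\beta,1)$ with $\beta$ in a compact box $\cB_0\subseteq\R_{>0}^{k-1}$. The value belonging to $u\in\cU$ is $N\Gamma_\beta(\pi_\beta(u))$, where $\Gamma_\beta(E)=c(\bm\alpha)A^kE^{k/d}$. We choose $A$ so large that all $u\in\R^k_{\geq0}$ with $\Gamma_\beta(\pi_\beta(u))\leq2$ lie in $[0,1]^k$. Then $\rho:=\rho_{[0,1]^k}$ equals $\Gamma_\beta'$ wherever $\Gamma_\beta<2$.

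Let $N\mathcal R(N,\beta)$ be the number of tuples of distinct indices with $N/2<\Lambda_{i_1}\leq N$ and $(\Lambda_{i_j}-\Lambda_{i_1})_j\in I$. We will show that
\begin{equation}\label{goal}
\big\|\mathcal R(N,\cdot)-\tfrac12\vol(I)\big\|_{L^p(\cB_0)}\ll N^{-c}.
\end{equation}
Dyadic summation then evaluates the number of tuples with $\Lambda_{i_1}\leq N$. The quantity $N\cT_\ell(N;I;\bm\alpha)$ lies between two such numbers with cutoffs $N\pm O(N^{1-1/k})$, so \eqref{lp} follows. The Borel--Cantelli lemma gives convergence almost everywhere along the sequence $N=m^a$, for a large fixed integer $a$ and all boxes $I$ with rational vertices. Since $N\cT_\ell$ is monotone in $N$ and in $I$, this extends to all $N$ and $I$.

The tuples counted by $\mathcal R$ satisfy $|\pi_\beta(u_i-u_j)|\leq H_0/N$ for a constant $H_0\geq 2$. Let $n(\beta,u)$ be the number of $v\in\cU$ with $|\pi_\beta(v-u)|\leq H_0/N$. By hypothesis, Lemma \ref{full} applies to the exponent $p_1(\ell-1)+1$ for some $p_1>p$. As in \eqref{window} we deduce
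\begin{equation}\label{ui}
\int_{\cB_0\times\cU}n^{p_1(\ell-1)}\,d\mm\ll N^\eps.
\end{equation}
In particular $\|\mathcal R\|_{p_1}\ll N^\eps$. By interpolation it is enough to prove \eqref{goal} in $L^1$.

Let $Z$ be an integer of the size of a small power of $N$, and let $Q$ be a small power of $Z$. A counted tuple that is not $Z$-regular contains a point $u$ such that either $u\notin\cU_Q$ or $(\beta,u)$ lies in the set of Lemma \ref{genpos} with $H=H_0$. Such pairs have measure $\ll Q^{-1/d}+N^\eps Q^CZ^{-c}$. By \eqref{ui} and H\"older's inequality, these tuples contribute $O(N^\eps Z^{-c})$ to $\|\mathcal R\|_1$.

Put $K=Z^2$. Partition $[0,1]^k$ into cubes of side $1/K$, and $\cB_0$ into $O(K^{k-1})$ boxes $\mathfrak b$ of diameter $O(1/K)$. Every $Z$-regular tuple lies in a $2Z$-regular product $\fC$ of such cubes. Suppose that the condition
\begin{equation}\label{cut}
1/2<\Gamma_\beta(\pi_\beta(u_1))\leq1
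\end{equation}
holds somewhere on $\mathfrak b\times\fC$. On this set $\rho=\rho(\beta,\pi_\beta(u_1))\asymp1$ is constant up to $O(1/K)$, and for bounded $h$ the vector of differences of the values is $\rho h+O(1/N)$. The indicator function of the event that this vector lies in $I$ is thus between $W^-(h)$ and $W^+(h)$, for two non-negative $O(K)$-weights with
$$\widehat{W^\pm}(0)=\rho^{1-\ell}\vol(I)+O(1/K).$$
For an upper bound we use all these $\fC$. For a lower bound we use those for which \eqref{cut} holds throughout $\mathfrak b\times\fC$. By Proposition \ref{main}, both bounds are equal to
$$\vol(I)\int_{1/2<\Gamma_\beta(E)\leq1}\rho(\beta,E)^{1-\ell}\sum_{\fC\ 2Z\text{-regular}}\ \prod_{j=1}^\ell\rho_{\fc_j}(\beta,E)\,dE+O(1/K)$$
up to an error $O(K^CN^{-c})$ in $L^1(\cB_0)$.

The sum over all $\fC$ would be $\rho^\ell$, giving the main term $\frac12\vol(I)$. The missing terms are bounded by the integral of the density of $\lambda^{\otimes\ell}$ over those tuples on the simplex $\pi_\beta(u)=E$ that are not $Z$-regular, taken with respect to $du_1'\cdots du_\ell'$. These tuples have measure $O(Z^{-c})$, and on the simplex the density is bounded in $L^q$ for fixed $1<q<d/(d-1)$. So the missing terms are $O(Z^{-c})$. The total error is $O(N^\eps Z^{-c}+Z^CN^{-c})$, and \eqref{goal} follows. \qed

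\section{Proof of Proposition \ref{main}}\label{sec5}

\subsection{A bilinear estimate}
Put $D=k-1$. For $T\geq1$ and a matrix $e=(e_1,e_2)\in\R^{D\times2}$ we define the planar average
$$\cA_ef(\beta)=\frac1\pi\int_{s\in\R^2,\ |s|\leq1}f\Big(\beta+\frac TNes\Big)\,ds.$$
At frequencies of size $N$, averaging $\|\cA_ef\|_2^2$ over $e$ saves a factor $T^2$. For two functions with transverse frequencies we can save more.

\begin{lemma}\label{bilinear}
Let $L\geq1$ and let $f_1,f_2$ be Schwartz functions on $\R^D$. Suppose that $|\eta|,|\tilde\eta|\leq LN$ and $|\eta\wedge\tilde\eta|\geq N^2/L$ for all $\eta\in\operatorname{supp}\widehat f_1$ and $\tilde\eta\in\operatorname{supp}\widehat f_2$. Then
$$\int_{|e|\leq2}\int_{\R^D}|\cA_ef_1\cdot\cA_ef_2|^2\,d\beta\,de\ll L^6T^{-3}\|f_1\|_2^2\|f_2\|_\infty^2.$$
\end{lemma}

\textbf{Proof.} We may rescale to $N=1$ and assume $f_2\neq0$. We majorize the condition $|e|\leq2$ by a Schwartz function $w\geq0$ with $\widehat w$ supported in the unit ball. Opening the squares leads to the integral over $s_1,\dots,s_4$ of
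$$\iint f_1(\beta+Tes_1)\overline{f_1(\beta+Tes_2)}f_2(\beta+Tes_3)\overline{f_2(\beta+Tes_4)}\,w(e)\,d\beta\,de.$$
By Fourier inversion this vanishes unless there are $\eta_1,\eta_2\in\operatorname{supp}\widehat f_1$ and $\eta_3\in\operatorname{supp}\widehat f_2$ with
$$\big|\eta_1(s_1-s_4)^\top-\eta_2(s_2-s_4)^\top+\eta_3(s_3-s_4)^\top\big|\leq1/T.$$
Choose orthonormal coordinates with $s_3-s_4=(r,0)$, $r>0$, and write $s_i-s_4=(b_i,a_i)$ for $i=1,2$. Then
$$|a_1\eta_1-a_2\eta_2|\leq1/T,\qquad|b_1\eta_1-b_2\eta_2+r\eta_3|\leq1/T.$$
The first inequality gives $|a_i||\eta_1\wedge\eta_2|\leq L/T$. Taking the exterior product of the second with $a_i\eta_i$, we get $r|a_i||\eta_i\wedge\eta_3|\leq4L/T$, and so $|a_i|\leq4L^2/(rT)$.

We may therefore restrict both $s_1$ and $s_2$ to the part $\Sigma$ of the unit disc within $4L^2/(rT)$ of the line through $s_3$ and $s_4$. For fixed $s_3,s_4$ the resulting integral is at most
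$$\|f_2\|_\infty^2\iint\Big|\int_\Sigma f_1(\beta+Tes)\,ds\Big|^2w(e)\,d\beta\,de$$
in modulus. By Plancherel's theorem the double integral equals
$$\int|\widehat f_1(\eta)|^2\int_{\Sigma^2}\widehat w\big(T\eta(s_2-s_1)^\top\big)\,ds_1\,ds_2\,d\eta.$$
Here $|\eta|\geq L^{-2}$, so only $|s_1-s_2|\leq L^2/T$ contributes, and the expression is $\ll L^6r^{-1}T^{-3}\|f_1\|_2^2$. Finally, $r^{-1}=|s_3-s_4|^{-1}$ is integrable. \qed

\subsection{The main term}
We prove the proposition by induction on $\ell$, for all balls $\cB$ at once. For $\ell=1$ the weight is a constant, and the claim is a count of lattice points in a box. Let $2\leq\ell\leq k-2$. By \eqref{basic} the integral in the proposition is $O(Q^C)$. So we may always assume that $Q$ is less than any given fixed power of $N$.

We first show that it suffices to treat weights with $\widehat W(0)=0$. For $2\leq H\leq M^{1/3}$ consider
$$W_H(h)=H^{1-\ell}\int_\R\psi(t)\prod_{j=2}^\ell\psi(t-h_j/H)\,dt.$$
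This is an $O(H)$-weight of integral one, and
$$S(\beta;\fC,W_H)=\int_\R\prod_{j=1}^\ell F_{j,N/H}\,dE,\qquad F_{j,R}=\frac1N\sum_{u\in\cU\cap\fc_j}\psi_R(E-\pi_\beta(u)).$$
Lemma \ref{highlow} with $P=QM$ gives $\|F_{j,N/H}-F_{j,H}\|_k\ll N^\eps Q^CH^{-1/k}$ on $\cB\times\R$. Comparing the sum over $\bm x$ with an integral, we have $F_{j,H}=\rho_{\fc_j}*\psi_H+O(H^2/M)$, and both functions are supported on $E\ll1$. A translation by $t$ in the last coordinate changes $\lambda|_{\fc_j}$ by $O(Q^C|t|)$ in total variation. Hence $\|\rho_{\fc_j}*\psi_H-\rho_{\fc_j}\|_1\ll Q^C/H$, while $\rho_{\fc_j}\ll Q^C$. Altogether $\|F_{j,N/H}-\rho_{\fc_j}\|_k\ll N^\eps Q^CH^{-1/k}$, and H\"older's inequality yields
$$\int_\cB|S(\beta;\fC,W_H)-\fJ(\beta;\fC)|\,d\beta\ll N^\eps Q^CH^{-1/k}.$$
If the proposition holds for weights of mean zero, then $W-\widehat W(0)W_H$ contributes $O((QH)^CN^{-c})$. The general case follows on taking $H$ to be a small power of $N$.

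\subsection{Decomposition into sectors}
From now on $\widehat W(0)=0$ and $S=S(\cdot\,;\fC,W)$. We use new parameters
$$Q\leq H\leq Z,\qquad J=Z^2\leq K\leq N^{1/100},\qquad T=K^4.$$
Here $H,Z,K$ have the size of fixed powers of $N$, chosen at the end, $H$ is a power of two, and $K$ is an integer.

For $\bu\in\cU^\ell\cap\fC$ let $V_\bu\subseteq\R^D$ be the span of the $u_j'-u_1'$. The affine map $\beta\mapsto h(\beta,\bu)$ is invariant under translation by $V_\bu^\perp$, and its singular values on $V_\bu$ are $\gg N/Q$. Note that $\dim V_\bu^\perp=k-\ell\geq2$. We define a measure $\nu$ on triples $(\beta,\bu,e)$ by
$$\int F\,d\nu=\frac1N\sum_{\bu\in\cU^\ell\cap\fC}\ \int_{\|h(\beta,\bu)\|_\infty\leq Q}\mathbb E_e\,F(\beta,\bu,e)\,d\beta,$$
where $e$ is uniformly distributed among the pairs $e_1,e_2\in V_\bu^\perp$ with $|e_i|\leq1$ and $|e_1\wedge e_2|\geq1/2$. By \eqref{basic}, the mass of $\nu$ over any unit ball of $\beta$ is $O(Q^C)$. For $\mathcal E\subseteq2\cB\times\cU_Q$, H\"older's inequality and \eqref{window} give
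\begin{equation}\label{ac}
\nu\{(\beta,u_1)\in\mathcal E\}\leq\int_{\mathcal E}(\#\cW_Q)^{\ell-1}\,d\mm\ll N^\eps Q^C\,\mm(\mathcal E)^{1/k}.
\end{equation}

We have to bound $\int gS$ for $g=\bm 1_\cB\operatorname{sgn}S$. Let $\Phi$ be a Schwartz function on $\R^D$ such that $\widehat\Phi$ equals one on the unit ball and is supported in its double. Write
$$g=(g-g*\Phi_{NH})+g*\Phi_{N/H}+\sum_rg*(\Phi_{2r}-\Phi_r),$$
where $r$ runs over the numbers $2^iN$ in $[N/H,NH)$. The first term contributes $O(Q^C/H)$, because $\int_\cB|S(\beta+z)-S(\beta)|\,d\beta\ll Q^CN|z|$. The second term has gradient $\ll(N/H)(1+|\beta|)^{-k}$. On each translate of $V_\bu$ the function $W(h(\cdot,\bu))$ has integral zero and support of diameter $O(Q^2/N)$. So the second term also contributes $O(Q^C/H)$.

Let $f$ be one of the remaining $O(\log N)$ terms. We use the standard smooth decomposition $f=\sum_\omega f_\omega$ into sectors. Here $\omega$ runs over a maximal $1/J$-separated set of unit vectors, and $\widehat f_\omega$ is supported where $r\leq|\eta|\leq4r$ and $|\eta/|\eta|-\omega|\leq2/J$. Each $f_\omega$ is the convolution of $g$ with an $L^1$-normalized Schwartz kernel adapted to a plate of thickness $1/r$ and radius $J/r$ normal to $\omega$. Consequently
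\begin{equation}\label{fo}
\|f_\omega\|_\infty\ll1,\qquad\|\nabla f_\omega\|_\infty\ll NH,\qquad\sum_\omega\|f_\omega\|_2^2\ll1,
\end{equation}
\begin{equation}\label{plate}
f_\omega(\beta+z)-f_\omega(\beta)\ll NH|z|/J\qquad(z\perp\omega).
\end{equation}
Outside $2\cB$, both $f_\omega$ and $\cA_ef_\omega$ are $\ll N^{-k}(1+|\beta|)^{-k}$.

Write $\omega\sim\bu$ if $\omega$ is within $2/J$ of $V_\bu$. If this fails, then $\widehat f_\omega$ vanishes on $V_\bu$, so $f_\omega$ has integral zero on every translate of $V_\bu^\perp$. Since $W(h(\cdot,\bu))$ is invariant under $V_\bu^\perp$, we obtain
$$\Big|\int fS\Big|\leq Q\int\Big|\sum_{\omega\sim\bu}\cA_ef_\omega(\beta)\Big|\,d\nu.$$
Call $\omega_1,\omega_2$ \emph{transverse} if $|\omega_1\pm\omega_2|\geq10/J$ for both signs. In the inner sum only $O(1)$ terms are not transverse to the largest one. Each other term is bounded by its geometric mean with the largest one. In the part involving the largest term alone we remove $\cA_e$ again, using the invariance of $\nu$ under $V_\bu^\perp$. After this we restrict to $\beta\in 2\cB$, and arrive at
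\begin{equation}\label{split}
\int fS\ll Q\,\mathcal I_{\rm nar}+QJ^C\mathcal I_{\rm br}+Q^C/N,
\end{equation}
where
$$\mathcal I_{\rm nar}=\int_{\beta\in2\cB}\max_{\omega\sim\bu}|f_\omega|\,d\nu,\qquad\mathcal I_{\rm br}=\max_{\substack{\omega_1,\omega_2\\ \text{transverse}}}\int_{\beta\in2\cB}|\cA_ef_{\omega_1}\cdot\cA_ef_{\omega_2}|^{1/2}\,d\nu.$$

\subsection{The narrow part}

\begin{lemma}\label{narrow}
We have $\mathcal I_{\rm nar}\ll N^\eps Q^C(H^{-c}+H^CZ^{-c})$.
\end{lemma}

\textbf{Proof.} Call $(\beta,u)\in2\cB\times\cU_Q$ \emph{good} if $\cW_{2kH}(\beta,u)$ has at most $H^{1+1/k}$ elements and any $j\leq k$ distinct elements satisfy $\Delta\geq1/Z$. By \eqref{window}, Lemma \ref{genpos}, \eqref{ac} and \eqref{fo}, the part of $\mathcal I_{\rm nar}$ where $(\beta,u_1)$ is not good obeys the stated bound.

Let $z$ be uniformly distributed in the disc $\{z\perp\omega:|z|\leq H/N\}$. By \eqref{plate} we have $|f_\omega(\beta)|^2=\mathbb E_z|f_\omega(\beta+z)|^2+O(H^2/J)$. We insert this, and then bound the maximum of the main terms by their sum. This gives
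\begin{equation}\label{nar2}
\int_{(\beta,u_1)\text{ good}}\max_{\omega\sim\bu}|f_\omega|^2\,d\nu\ll\frac{Q^CH^2}J+\sum_\omega\int|f_\omega(\beta)|^2\,\Theta_\omega(\beta)\,d\beta,
\end{equation}
where
$$\Theta_\omega(\beta)=\frac1N\sum_{\bu:\ \omega\sim\bu}\operatorname{Prob}_z\big\{(\beta-z,u_1)\text{ is good},\ \|h(\beta-z,\bu)\|_\infty\leq Q\big\}.$$
On $\omega^\perp$ the linear part of $h(\cdot,\bu)$ still has $\ell-2$ singular values $\gg N/Q$. So each probability is $\ll(Q^2/H)^{\ell-2}$.

Fix $\omega$ and $\beta$. Sort the tuples with non-zero probability into $O(N/H)$ classes, according to the interval of length $H/N$ that contains $\pi_\beta(u_1)$. In a given class pick a tuple $\tilde\bu$ and a vector $\tilde z$ in the disc such that $(\beta-\tilde z,\tilde u_1)$ is good. Since $Q\leq H$, all entries of all tuples in the class lie in $\cW=\cW_{2kH}(\beta-\tilde z,\tilde u_1)$.

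We claim that $\cW$ has at most $(\#\cW)^{\ell-2}$ subsets $\{u_1,\dots,u_\ell\}$ with $\omega\sim\bu$. For each such subset choose a representation
$$\omega=\sum_j\xi_ju_j'+O(1/J),\qquad\sum_j\xi_j=0.$$
As $|\omega|=1$, one coefficient is $\gg1$ in modulus. As the coefficients sum to zero, so is a second one. Delete the two corresponding points. Suppose that two different subsets leave the same $\ell-2$ points. Then one of the points deleted from the first subset does not belong to the second. Subtracting the two representations gives
$$\sum_v\zeta_vv'\ll1/J,\qquad\sum_v\zeta_v=0,\qquad\max_v|\zeta_v|\gg1,$$
where $v$ runs over at most $\ell+2\leq k$ distinct points of $\cW$. These points have $\Delta\ll1/J=1/Z^2$, which contradicts goodness. The claim follows.

We conclude that
$$\Theta_\omega(\beta)\ll\frac1N\cdot\frac NH\cdot H^{(1+1/k)(\ell-2)}\Big(\frac{Q^2}H\Big)^{\ell-2}\ll Q^CH^{-4/k}.$$
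The lemma now follows from \eqref{nar2}, \eqref{fo} and the Cauchy--Schwarz inequality. \qed

\subsection{The broad part}
It is here that the induction hypothesis enters.

\begin{lemma}\label{broad}
We have $\mathcal I_{\rm br}\ll N^\eps Q^C(J^CK^{-c}+K^CN^{-c})$.
\end{lemma}

\textbf{Proof.} Partition $[0,1]^k$ into cubes of side $K^{-5}$. For $\bu\in\fC$, the tuple $(u_1,\dots,u_{\ell-1})$ lies in a $2kQ$-regular product $\fC'$ of $\ell-1$ such cubes. Fix a non-negative $2kQ$-weight $W_0$ that equals one on $[-Q,Q]^{\ell-2}$. We apply the proposition for $\ell-1$ on the ball $2\cB$. By Markov's inequality,
\begin{equation}\label{ind}
\sum_{\fC'\ 2kQ\text{-regular}}\big|S(\beta;\fC',W_0)-\widehat{W_0}(0)\fJ(\beta;\fC')\big|\leq K^{-10\ell}
\end{equation}
for all $\beta\in2\cB$ outside a set of measure $O(Q^CK^CN^{-c})$. Let $\nu'$ be the restriction of $\nu$ to the triples for which $\beta\in2\cB$, \eqref{ind} holds, and $\#\cW_Q(\beta,u_1)\leq K$. By \eqref{window}, \eqref{ac} and \eqref{fo}, replacing $\nu$ by $\nu'$ in $\mathcal I_{\rm br}$ causes an admissible error.

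Partition $\R^{D\times2}$ into cubes $\fe$ of side $K^{-5}$, so that $\vol(\fe)=K^{-10(k-1)}$. We claim that for all measurable $\Omega\subseteq\R^D$
\begin{equation}\label{frostman}
\nu'\{\beta\in\Omega,\ e\in\fe\}\ll Q^CK^{11}\vol(\Omega)\vol(\fe).
\end{equation}
We may assume that $\fe$ contains a matrix $\tilde e$ with $|\tilde e_i|\leq1$ and $|\tilde e_1\wedge\tilde e_2|\geq1/2$. Fix $\beta$ satisfying \eqref{ind}. For each $\bu$ the probability that $e\in\fe$ is $O(K^{-10(k-\ell)})$. If $\bu$ contributes at all, then every $u_j-u_1$ has inner product $O(K^{-5})$ with each of the three vectors $(\tilde e_1,0)$, $(\tilde e_2,0)$ and $(\beta,1)$. These vectors are bounded and span a volume $\gg1$. So only $O(K^{5k+5(k-3)(\ell-2)})$ products $\fC'$ can occur.

For each of their cubes $\fc$ we have $\rho_\fc\ll Q^CK^{-5(k-1)}$ and $\int\rho_\fc\,dE\ll Q^CK^{-5k}$. Thus
$$\fJ(\beta;\fC')\ll Q^CK^{-5k-5(k-1)(\ell-2)}.$$
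By \eqref{ind} there are $O(NQ^CK^{-10(\ell-2)})$ choices for $(u_1,\dots,u_{\ell-1})$, and then at most $K$ choices for $u_\ell$. Multiplying the three bounds and dividing by $N$, we get $Q^CK^{1-10(k-2)}$. This proves \eqref{frostman}.

By \eqref{fo}, the value $\cA_ef_\omega(\beta)$ is bounded and varies by $O(HTK^{-5})=O(H/K)$ as $e$ runs over a cube $\fe$. For transverse $\omega_1,\omega_2$, Lemma \ref{bilinear} applies with $L=J^2$. Hence \eqref{frostman} gives
\begin{align*}
\int|\cA_ef_{\omega_1}\cdot\cA_ef_{\omega_2}|^2\,d\nu'&\ll Q^C\Big(\frac HK+K^{11}\int_{|e|\leq2}\int|\cA_ef_{\omega_1}\cdot\cA_ef_{\omega_2}|^2\,d\beta\,de\Big)\\
&\ll Q^C\Big(\frac HK+\frac{K^{11}J^{12}}{K^{12}}\Big).
\end{align*}
An application of H\"older's inequality completes the proof. \qed

\subsection{Completion of the proof}
We insert Lemmas \ref{narrow} and \ref{broad} into \eqref{split} and sum over $r$. The result is
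$$\int_\cB|S|\,d\beta\ll N^\eps Q^C\big(H^{-c}+H^CZ^{-c}+Z^CK^{-c}+K^CN^{-c}\big).$$
Choose $K\asymp N^\kappa$, $Z\asymp K^\kappa$ and $H\asymp Z^\kappa$ with a sufficiently small $\kappa>0$. Each of the four terms is then bounded by a negative power of $N$. This closes the induction and proves Proposition \ref{main}. \qed

\section{Proof of Theorem \ref{thm3}}

a) Fix a rational point $\bm\alpha_0$ in the interior of $\mathcal D$ and a small constant $\eta>0$. The vectors $\bm\alpha\in\mathcal D$ within $\eta/N$ of the ray through $\bm\alpha_0$ form a set of measure $\gg N^{1-k}$. For these $\bm\alpha$, the $\asymp N$ integer points of $[1,\eta N^{1/k}]^k$ give values among $\Lambda_1,\dots,\Lambda_N$. The form $q_{\bm\alpha_0}$ takes only $O(N^{d/k})$ values on these points. By convexity there are $\gg N^{1+(\ell-1)(1-d/k)}$ tuples of $\ell$ distinct points on which $q_{\bm\alpha_0}$ is constant. On such a tuple the numbers $c(\bm\alpha)q_{\bm\alpha}(\bm x)^{k/d}$ differ by $O(\eta)$. Hence $\cT_\ell(N;I;\bm\alpha)\gg N^{(\ell-1)(1-d/k)}$ if $\eta$ is small enough, and the claim follows.

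b) The hypothesis implies $d>k\geq\ell$. Fix $\bm\alpha$, and put $M=N^{1/k}$ and $I=[-t,t]^{\ell-1}$ with $0<t<1$. Choose $x_2,\dots,x_k\in[\eta M,2\eta M]$, and let $x_1$ vary up to $\eta'(tM^{d-k})^{1/d}$, where $\eta,\eta'>0$ are small constants independent of $t$. For fixed $x_2,\dots,x_k$ the resulting values are among $\Lambda_1,\dots,\Lambda_N$ and differ by at most $t$. So for large $N$
$$\cT_\ell(N;I;\bm\alpha)\gg t^{\ell/d}M^{\ell(1-k/d)-1}\geq t^{\ell/d},$$
with an implied constant independent of $t$. Since $\ell/d<\ell-1$, the lower limit of $\cT_\ell$ exceeds $\vol(I)=(2t)^{\ell-1}$ when $t$ is small. \qed

\end{document}
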